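\documentclass[10pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{pf}{\par\begin{trivlist}\item[]{\bf Proof.}\ }{\hfill$\square$\end{trivlist}\par}
\newenvironment{apf}[1]{\par\begin{trivlist}\item[]{\bf Proof of #1.}\ }{\hfill$\square$\end{trivlist}\par}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{$(\mathbf{H}_\Phi)$}
\newcommand{\Kp}{K_{\nu,\beta}^{\,p}}
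\newcommand{\Dp}{D_{\nu,\beta}^{\,p}}

\title{\large\bf The optimal heat kernel condition for the coincidence of $L^p$-Kato classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwae and Mori proved that the $L^p$-Kato class of a symmetric Markov process coincides with the class defined by a Riesz or logarithmic kernel. They assumed a life time condition, a global volume bound, and two-sided heat kernel estimates whose upper profile is integrable against the volume growth. We remove the first two assumptions, use the lower estimate only near the diagonal, and find the decay of the upper profile $\Phi$ that is needed, for every dimension $\nu$, walk dimension $\beta$ and exponent $p\geq1$. Our condition is always sufficient and yields an equivalence of norms. It is also necessary among profiles for which $u^\nu\Phi(u)$ is eventually monotone. For $\nu=\beta$ and $p>1$ the threshold lies at $(\log\log u)^{-1/(p-1)}$. We also characterize the Kato classes of order $\delta$, and the transient symmetric stable processes for which the two classes coincide.
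\end{abstract}

{\it Keywords}: $L^p$-Kato class, $L^p$-Dynkin class, heat kernel, Green kernel, jump process, ultrametric space, stable process

{\it Mathematics Subject Classification (2020)}: Primary 60J45, 60J46; Secondary 31C25, 35K08.

\section{Introduction}

Fix $p\in[1,+\infty[$. For $d\geq3$, the $L^p$-Kato class $K_d^{\,p}$ consists of the Borel measures $\mu$ on $\R^d$ with
\[
\lim_{r\to0}\sup_{x\in\R^d}\int_{|x-y|<r}|x-y|^{-p(d-2)}\mu(\d y)=0.
\]
For $d=2$ one uses the logarithmic kernel, and for $d=1$ one asks that unit intervals have bounded mass. This class can be read off from the heat kernel $p_t(x,y)$ of Brownian motion.

\begin{thm}[Aizenman--Simon \cite{AS} for $p=1$, Mori \cite{M}]
If $p(d-2)<d$, then $\mu\in K_d^{\,p}$ is equivalent to
\begin{equation}\label{eq:SK}
\lim_{t\to0}\sup_x\int\Bigl(\int_0^tp_s(x,y)\,\d s\Bigr)^p\mu(\d y)=0.
\end{equation}
\end{thm}

For a symmetric Markov process on a metric measure space $(E,d,\m)$, condition \eqref{eq:SK} defines a class $S_K^{\,p}$. Suppose that for small $t$
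\begin{equation}\label{eq:two}
t^{-\nu/\beta}\Phi_1\bigl(d(x,y)/t^{1/\beta}\bigr)\leq p_t(x,y)\leq t^{-\nu/\beta}\Phi_2\bigl(d(x,y)/t^{1/\beta}\bigr),
\end{equation}
with $\Phi_1,\Phi_2$ positive and decreasing. The analogue of $K_d^{\,p}$ is then a class $\Kp$ built on the kernel $d(x,y)^{\beta-\nu}$. There are also Dynkin classes $S_D^{\,p}$ and $\Dp$; see Section~\ref{sec:pre}.

\begin{thm}[{Kuwae--Mori \cite[Theorem~3.1]{KM}}]\label{thm:KM}
Assume \eqref{eq:two} and the following:
\begin{enumerate}
\item[{\rm(i)}] the life time $\zeta$ satisfies $\lim_{t\to0}\sup_x\PP_x(\zeta\leq t)<1$;
\item[{\rm(ii)}] $\sup_x\m(B_r(x))\leq V(r)$ for all $r>0$, where $V$ is increasing and $V(r)/r^\nu$ is increasing or bounded;
\item[{\rm(iii)}] $\int_1^\infty(V(u)\lor u^\nu)\Phi_2(u)\,\d u/u<+\infty$.
\end{enumerate}
Then $S_K^{\,p}=\Kp$ and $S_D^{\,p}=\Dp$.
\end{thm}

The first equality for $p=1$ is due to Kuwae--Takahashi \cite{KT}. The same hypotheses are used in the sequel \cite{KM2}, and we know of no later weakening in this generality. For L\'evy processes, Grzywny--Szczypkowski \cite{GS} compare \eqref{eq:SK} for $p=1$ with a local condition on the resolvent of the process itself.

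For diffusions the decay of the upper profile is now known to be automatic. Li--Sun \cite{LS} proved that, for local forms and $\beta>1$, a near-diagonal lower estimate and a lower volume bound imply a sub-Gaussian upper estimate; see also Gao--Song--Yu--Zhang \cite{GSYZ}. For jump processes (iii) is a real restriction. It excludes the fractional Laplacian on hyperbolic space and many anisotropic stable processes on $\R^d$.

Our aim is to find what Theorem~\ref{thm:KM} really requires. The first main theorem (Theorem~\ref{Th1}) drops (i) and (ii), keeps only the near-diagonal part of the lower estimate, and replaces (iii) by a weaker condition that we call admissibility. For $\Phi_2(u)=(1+u)^{-\gamma}$, condition (iii) forces $\gamma>\nu$, whereas $\gamma>(\nu-\beta)\lor0$ is enough for admissibility. The second main theorem (Theorem~\ref{Th2}) shows that admissibility cannot be weakened, for any $\nu$, $\beta$ and $p$.

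The most delicate case is $\nu=\beta$, $p>1$. There admissibility allows profiles that decay too slowly to give any pointwise bound on the resolvent kernel by integration in time. We use instead an off-diagonal $L^p$ estimate (Lemma~\ref{lem:loc}).

Section~\ref{sec:pre} fixes the framework, and Section~\ref{sec:main} contains the main theorems. Section~\ref{sec:crit} gives a criterion for the classes of order $\delta$. The proofs are in Section~\ref{sec:proof} and the examples in Section~\ref{sec:ex}.

\section{Preliminary}\label{sec:pre}

Let $(E,d)$ be a locally compact separable metric space with open balls $B_r(x)$, carrying a Radon measure $\m$ of full support. Let ${\bf X}=(X_t,\zeta,\PP_x)$ be the Hunt process of a regular symmetric Dirichlet form on $L^2(E;\m)$. We suppose that ${\bf X}$ has a jointly measurable transition density $p_t(x,y)$ which is symmetric and satisfies the Chapman--Kolmogorov equation for all $x,y\in E$.

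Fix $\nu,\beta\in]0,+\infty[$ and $p\in[1,+\infty[$. Measures are positive Borel measures, and monotonicity is meant in the weak sense. A \emph{profile} is a decreasing function $\Phi:[0,+\infty[\to]0,+\infty[$.

\begin{defn}[Heat kernel condition]
{\rm We say that \HH{} holds if there are $t_0,c_1,c_2>0$ and $\eps_0\in]0,1]$ such that, for $t\in]0,t_0[$,
\begin{align}
p_t(x,y)&\geq c_1t^{-\nu/\beta}&&\text{whenever }d(x,y)\leq\eps_0t^{1/\beta},\label{eq:L}\\
p_t(x,y)&\leq c_2t^{-\nu/\beta}\Phi\bigl(d(x,y)/t^{1/\beta}\bigr)&&\text{for all }x,y\in E.\label{eq:U}
\end{align}}
\end{defn}

\begin{defn}[Admissible profile]
{\rm A profile $\Phi$ is \emph{admissible} for $(\nu,\beta,p)$ if it satisfies the applicable one of the following conditions.
\begin{enumerate}
\item[(T1)] For $\nu<\beta$, and for $p(\nu-\beta)\geq\nu$: \quad $\displaystyle\lim_{u\to\infty}\Phi(u)=0$.
\item[(T2)] For $0<p(\nu-\beta)<\nu$, and for $\nu=\beta$, $p=1$: \quad $\displaystyle\int_1^\infty u^{\nu-\beta-1}\Phi(u)\,\d u<+\infty$.
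\item[(T3)] For $\nu=\beta$, $p>1$: \quad $\displaystyle\int_e^\infty\frac{\Phi(u)^{p-1}}{\log(2+1/\Phi(u))}\,\frac{\d u}{u\log u}<+\infty$.
\end{enumerate}}
\end{defn}

An admissible profile tends to $0$. A profile with $\Phi(u)=O(u^{-\nu})$ is admissible, and this covers every profile allowed in Theorem~\ref{thm:KM}.

\begin{defn}[Classes defined by the heat kernel]
{\rm For $r>0$ put
\[
g_r(x,y):=\int_0^{r^\beta}p_t(x,y)\,\d t,\qquad N_\mu(r):=\sup_{x\in E}\|g_r(x,\cdot)\|_{L^p(\mu)}.
\]
We write $\mu\in S_D^{\,p}$ if $N_\mu(r)<+\infty$ for some $r$, and $\mu\in S_K^{\,p}$ if $N_\mu(r)\to0$ as $r\to0$. For $\delta\in]0,1]$ we write $\mu\in S_K^{\,p,\delta}$ if $N_\mu(r)=O(r^{\beta\delta})$ as $r\to0$.}
\end{defn}

\begin{defn}[Classes defined by the Green kernel]
{\rm Put $h_\mu(r):=\sup_x\mu(B_r(x))$. Let $G(s):=s^{\beta-\nu}$ if $\nu>\beta$, and $G(s):=\log(1/s)$ if $\nu=\beta$. For $\nu\geq\beta$ we write $\mu\in\Dp$ if
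\[
\sup_{x\in E}\int_{B_r(x)}G(d(x,y))^p\mu(\d y)
\]
is finite for some $r\in]0,1[$, and $\mu\in\Kp$ if it tends to $0$ as $r\to0$. For $\nu<\beta$ both classes consist of the $\mu$ with $h_\mu(r)<+\infty$ for some $r>0$.}
\end{defn}

For $\nu<\beta$ the definition in \cite{KM} uses closed balls of radius $1$. Under the lower estimate assumed there this gives the same class, by the last assertion of Theorem~\ref{Th1}.

For $s\in[0,2r]$ set
\[
G_r(s):=\begin{cases}s^{\beta-\nu},&\nu>\beta,\\ \log(er/s),&\nu=\beta,\\ r^{\beta-\nu},&\nu<\beta,\end{cases}
\qquad
M_\mu(r):=\sup_{x\in E}\Bigl(\int_{B_r(x)}G_r(d(x,y))^p\mu(\d y)\Bigr)^{1/p}.
\]
Then $M_\mu$ is increasing, $r^{p(\beta-\nu)}h_\mu(r)\leq M_\mu(r)^p$, and
\begin{equation}\label{eq:KM}
\mu\in\Kp\iff\lim_{r\to0}M_\mu(r)=0,\qquad \mu\in\Dp\iff\lim_{r\to0}M_\mu(r)<+\infty.
\end{equation}
For $\nu=\beta$ this holds because, when $r\leq1/e$, we have $G_r(s)\leq G(s)$ for $s<r$ and $G(s)\leq2G_r(s)$ for $s<r^2$. The other cases are immediate.

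\section{Main theorems}\label{sec:main}

\begin{thm}\label{Th1}
Suppose that \HH{} holds with an admissible profile $\Phi$. Then there are $C,r_0>0$ such that
\begin{equation}\label{eq:main}
C^{-1}M_\mu(r)\leq N_\mu(r)\leq CM_\mu(r)
\end{equation}
for every measure $\mu$ and every $r\in]0,r_0]$. In particular,
\[
S_K^{\,p}=\Kp\qquad\text{and}\qquad S_D^{\,p}=\Dp.
\]
If moreover the lower estimate in \eqref{eq:two} holds with $\Phi_1>0$, then every $\mu\in\Dp$ satisfies $h_\mu(R)<+\infty$ for all $R>0$.
\end{thm}

The counterexamples in the next theorem satisfy every hypothesis of Theorem~\ref{thm:KM} except (iii).

\begin{thm}\label{Th2}
Let $\Phi$ be a profile which is not admissible, and suppose that $u^\nu\Phi(u)$ is monotone for large $u$. Then there are a space $(E,d,\m)$, a conservative process ${\bf X}$ as in Section~\ref{sec:pre}, and constants $c,C>0$ with the following properties.
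\begin{enumerate}
\item[{\rm(1)}] $\m(B_r(x))\leq r^\nu$ for all $x\in E$ and $r>0$.
\item[{\rm(2)}] For all $t>0$ and $x,y\in E$,
\[
\frac{c}{t^{\nu/\beta}}\Bigl(1+\frac{d(x,y)}{t^{1/\beta}}\Bigr)^{-\nu-\beta}\leq p_t(x,y)\leq\frac{C}{t^{\nu/\beta}}\,\Phi\Bigl(\frac{d(x,y)}{t^{1/\beta}}\Bigr).
\]
\item[{\rm(3)}] Some measure in $\Kp$ does not belong to $S_D^{\,p}$.
\end{enumerate}
\end{thm}

Since $\Kp\subset\Dp$ and $S_K^{\,p}\subset S_D^{\,p}$, the two theorems combine as follows.

\begin{cor}
Let $\Phi$ be a profile such that $u^\nu\Phi(u)$ is monotone for large $u$. The following are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $\Phi$ is admissible for $(\nu,\beta,p)$.
\item[{\rm(2)}] $S_K^{\,p}=\Kp$ for every space and process satisfying \HH.
\item[{\rm(3)}] $S_D^{\,p}=\Dp$ for every space and process satisfying \HH.
\end{enumerate}
\end{cor}

\begin{rem}
{\rm Let $\nu=\beta$. For $p=1$ the tail $(\log u)^{-\gamma}$ is admissible exactly when $\gamma>1$. For $p>1$ the tail $(\log\log u)^{-\gamma}$ is admissible exactly when $\gamma>1/(p-1)$.}
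\end{rem}

\begin{rem}
{\rm Theorem~\ref{Th1} needs no regularity of $\Phi$. The monotonicity in Theorem~\ref{Th2} holds for all tails built from powers, logarithms and exponentials. We make no necessity claim when $u^\nu\Phi(u)$ keeps oscillating.}
\end{rem}

\section{A criterion for $p$-Kato classes of order $\delta$}\label{sec:crit}

For the classes of order $\delta$, no rate of decay of $\Phi$ is needed.

\begin{thm}\label{Th3}
Suppose that \HH{} holds with $\lim_{u\to\infty}\Phi(u)=0$, and let $\delta\in]0,1]$. Then
\[
\mu\in S_K^{\,p,\delta}\iff h_\mu(r)=O\bigl(r^{p(\nu-\beta+\beta\delta)}\bigr)\quad(r\to0).
\]
\end{thm}

\begin{rem}
{\rm Let $h_\mu(r)=O(r^\eta)$ with $0\lor p(\nu-\beta)<\eta\leq\nu$, and put $\delta_*:=(\eta-p(\nu-\beta))/(p\beta)$. In \cite[Theorem~4.6]{KM}, orders below $\delta_*$ are obtained from the upper estimate alone, under side conditions such as $\mu(E)<+\infty$. With \eqref{eq:L} added, Theorem~\ref{Th3} reaches the endpoint $\delta_*$ without side conditions and gives the converse.}
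\end{rem}

\section{Proofs of theorems}\label{sec:proof}

The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means comparability up to such constants.

\subsection{Proof of Theorem \ref{Th1}}

In this subsection and the next we assume \HH{} and $\Phi(u)\to0$. The radii $r,s,\eps$ lie below a small $r_0$, which we may decrease finitely many times. Constants do not depend on $\mu$, on the radii or on the points, unless this is indicated.

The first lemma is a variant of an argument of Grigor'yan--Hu--Lau \cite{GHL}.

\begin{lem}\label{lem:vol}
We have $\m(B_r(x))\asymp r^\nu$. For $s\leq r$, an $s$-separated subset of a ball of radius $r$ has at most $C(r/s)^\nu$ points, and
\begin{equation}\label{eq:cover}
h_\mu(r)\leq C(r/s)^\nu h_\mu(s).
\end{equation}
\end{lem}

\begin{pf}
Integrating \eqref{eq:L} over $B_r(x)$ with $r=\eps_0t^{1/\beta}$ gives the upper volume bound. For $A>0$,
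\[
c_1(2t)^{-\nu/\beta}\leq\int_Ep_t(x,y)^2\m(\d y)\leq c_2^2\Phi(0)^2t^{-2\nu/\beta}\m(B_{At^{1/\beta}}(x))+c_2\Phi(A)t^{-\nu/\beta}.
\]
For large $A$ the last term is at most half of the left side, which gives the lower volume bound. The bound on separated sets follows by comparing volumes. The balls of radius $s$ around a maximal separated subset cover the ball, which gives \eqref{eq:cover}.
\end{pf}

\begin{lem}\label{lem:low}
We have $M_\mu(r)\leq CN_\mu(r)$. If $p(\nu-\beta)\geq\nu$ and $\mu\neq0$, then $M_\mu(r)=N_\mu(r)=+\infty$.
\end{lem}

\begin{pf}
If $s:=d(x,y)<\eps_0r/2$, then by \eqref{eq:L}
\[
g_r(x,y)\geq c_1\beta\int_{s/\eps_0}^ru^{\beta-\nu-1}\d u\geq cG_r(s)\geq cr^{\beta-\nu}.
\]
This controls the part of $M_\mu(r)$ coming from $s<\eps_0r/2$. With \eqref{eq:cover} it also gives $r^{p(\beta-\nu)}h_\mu(r)\leq CN_\mu(r)^p$. That controls the remaining part, where $G_r(s)\leq Cr^{\beta-\nu}$.

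Now let $p(\nu-\beta)\geq\nu$. By Lemma~\ref{lem:vol}, $\int_{B_r(y)}G_r(d(x,y))^p\m(\d x)=+\infty$ for every $y$. If $M_\mu(r)<+\infty$, then each ball $B=B_r(z)$ has finite $\mu$-measure, and Fubini's theorem gives
\[
\int_B\int_{B_r(y)}G_r(d(x,y))^p\m(\d x)\mu(\d y)\leq\m(B_{2r}(z))M_\mu(r)^p<+\infty.
\]
Hence $\mu(B)=0$ for all such $B$, and $\mu=0$.
\end{pf}

The next lemma is the main tool. It combines the strong Markov argument behind the maximum principle for $p$-potentials (see \cite{M}) with a standard bound on hitting probabilities, which is applied to annuli in \cite{LS}. Put
\[
L_\mu(r):=\sup_{x\in E}\Bigl(\int_{B_r(x)}g_r(x,y)^p\mu(\d y)\Bigr)^{1/p}.
\]

\begin{lem}\label{lem:loc}
Let $\mu$ have a bounded density with respect to $\m$. Then $N_\mu(r)\leq CL_\mu(r)$. Moreover, for all $x\in E$ and $R\geq2$,
\begin{equation}\label{eq:tail}
\int_{d(x,y)\geq Rr}g_r(x,y)^p\mu(\d y)\leq C\,\Phi(cR)^{p-1}L_\mu(r)^p.
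\end{equation}
\end{lem}

\begin{pf}
Let $B_i$ be the balls of radius $\eps_0r/2$ around the points of a maximal $\eps_0r/2$-separated set. They cover $E$ and have bounded overlap by Lemma~\ref{lem:vol}. Put $t:=r^\beta$, let $\tau_i$ be the entrance time of $B_i$, and set $w_i:=\PP_x(\tau_i<t)$.

On $\{\tau_i<t\}$ the point $X_{\tau_i}$ lies in the closure of $B_i$, so $B_i\subset B_{\eps_0r}(X_{\tau_i})$. The process spends no time in $B_i$ before $\tau_i$. Hence, by the strong Markov property,
\[
g_r(x,y)\leq\EE_x[g_r(X_{\tau_i},y);\tau_i<t]\qquad\text{for $\m$-a.e. }y\in B_i.
\]
Minkowski's inequality gives
\begin{equation}\label{eq:ball}
\int_{B_i}g_r(x,y)^p\mu(\d y)\leq w_i^{\,p}L_\mu(r)^p.
\end{equation}
The strong Markov property, \eqref{eq:L} and Lemma~\ref{lem:vol} also give
\[
\PP_x(X_{2t}\in B_i)\geq c_1(2t)^{-\nu/\beta}\m(B_i)\,w_i\geq cw_i.
\]
Therefore $\sum_iw_i\leq C$. Since $w_i\leq1$, summing \eqref{eq:ball} proves the first assertion.

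If $B_i$ meets $\{d(x,\cdot)\geq Rr\}$, then $d(x,\cdot)\geq Rr/2$ on $B_i$. Thus $w_i\leq C\PP_x(X_{2t}\in B_i)\leq C\Phi(cR)$ by \eqref{eq:U}. Summing \eqref{eq:ball} over these $i$ proves \eqref{eq:tail}.
\end{pf}

We pass to singular measures by averaging. This also supplies the a priori finiteness needed to absorb terms below.

\begin{lem}\label{lem:app}
Assume $p(\nu-\beta)<\nu$ and $h_\mu(r)<+\infty$. For $\eps\leq r/3$ put $\mu_\eps(\d z):=\eps^{-\nu}\mu(B_\eps(z))\m(\d z)$. This measure has a bounded density, and for $s\leq r$:
\begin{enumerate}
\item[{\rm(1)}] $N_{\mu_\eps}(s)\leq C_{\mu,\eps}\,s^{\beta-\nu+\nu/p}$;
\item[{\rm(2)}] $h_{\mu_\eps}(s)\leq C(1\land s/\eps)^\nu h_\mu(s+\eps)$;
\item[{\rm(3)}] $M_{\mu_\eps}(r)\leq CM_\mu(r)$;
\item[{\rm(4)}] $N_\mu(r)\leq C\liminf_{\eps\to0}N_{\mu_\eps}(r)$.
\end{enumerate}
\end{lem}

\begin{pf}
Assertion (1) follows by integrating $\|p_t(x,\cdot)\|_{L^p(\m)}\leq Ct^{-(\nu/\beta)(1-1/p)}$ in $t$. For Borel $f\geq0$,
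\begin{equation}\label{eq:fub}
\int f\,\d\mu_\eps=\int f_\eps\,\d\mu,\qquad f_\eps(y):=\eps^{-\nu}\int_{B_\eps(y)}f\,\d\m.
\end{equation}
Taking $f=\1_{B_s(x)}$ gives (2).

For (3) take $f=G_r(d(x,\cdot))^p\1_{B_r(x)}$. Then $f_\eps$ vanishes outside $B_{2r}(x)$, and we claim that $f_\eps(y)\leq CG_r(d(x,y))^p$ inside. If $d(x,y)\geq2\eps$, this holds because $d(x,\cdot)\geq d(x,y)/2$ on $B_\eps(y)$. Otherwise $B_\eps(y)\subset B_{3\eps}(x)$, and a dyadic decomposition using $p(\nu-\beta)<\nu$ gives $f_\eps(y)\leq CG_r(3\eps)^p$. This proves the claim. The region $r\leq d(x,y)<2r$ contributes at most $Cr^{p(\beta-\nu)}h_\mu(2r)\leq CM_\mu(r)^p$, so (3) follows.

For (4) fix $x\in E$ and $0<\tau<r^\beta$. Put $v:=p_\tau(x,\cdot)$, a bounded function, and $\xi:=\int_0^{r^\beta-\tau}v(X_t)\,\d t$. By symmetry,
\[
u(y):=\int_\tau^{r^\beta}p_t(x,y)\,\d t=\EE_y[\xi]\qquad\text{for every }y\in E.
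\]
The Markov property gives $|u(X_t)-\EE_y[\xi\mid\mathscr F_t]|\leq2t\|v\|_\infty$. By backward martingale convergence and Blumenthal's zero-one law, $\EE_y|u(X_t)-u(y)|\to0$ as $t\to0$. Using \eqref{eq:L} with $\eps=\eps_0t^{1/\beta}$, we get
\[
\eps^{-\nu}\int_{B_\eps(y)}|u-u(y)|\,\d\m\longrightarrow0.
\]
By Lemma~\ref{lem:vol} and Jensen's inequality, $\liminf_{\eps\to0}(u^p)_\eps(y)\geq c\,u(y)^p$ for every $y$. Fatou's lemma and \eqref{eq:fub} yield $\int u^p\,\d\mu\leq C\liminf_{\eps\to0}N_{\mu_\eps}(r)^p$. Now let $\tau\to0$.
\end{pf}

Finally we discretize (T3). For $p>1$ put $\omega(v):=v^{p-1}/\log(2+1/v)$. This function is increasing, and $\omega(2v)\leq C\omega(v)$.

\begin{lem}\label{lem:disc}
Let $p>1$ and $A>0$, and let $\varphi:[1,+\infty[\to]0,1/2]$ be decreasing. Put $J_1:=1$ and $J_{i+1}:=J_i\varphi(J_i)^{-A}$. Then
\[
\sum_i\varphi(J_i)^{p-1}<+\infty\iff\int_1^\infty\omega(\varphi(s))\frac{\d s}{s}<+\infty.
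\]
\end{lem}

\begin{pf}
Write $\varphi_i:=\varphi(J_i)$. Since $\log(J_{i+1}/J_i)\asymp\log(2+1/\varphi_i)$, the integral over $[J_i,J_{i+1}]$ is at most $C\varphi_i^{p-1}$. It is at least $c\varphi_i^{p-1}$ when $\varphi_{i+1}>\varphi_i/2$. The sum of $\varphi_i^{p-1}$ over the remaining indices is dominated by a geometric series.
\end{pf}

\begin{apf}{Theorem~\ref{Th1}}
By Lemma~\ref{lem:low}, only the upper bound in \eqref{eq:main} needs proof, and we may assume $p(\nu-\beta)<\nu$ and $M_\mu(r)<+\infty$. By Lemmas~\ref{lem:loc} and \ref{lem:app}, it suffices to show
\begin{equation}\label{eq:goal}
L_\mu(r)\leq CM_\mu(r)
\end{equation}
for $\mu$ with bounded density and $L_\mu(r)<+\infty$. This is immediate whenever
\begin{equation}\label{eq:green}
g_r(x,y)\leq CG_r(d(x,y))\qquad\text{for }d(x,y)<r.
\end{equation}

(Case I) $\nu<\beta$. Here \eqref{eq:green} follows from $p_t(x,y)\leq Ct^{-\nu/\beta}$.

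(Case II) The range of (T2). With $s=d(x,y)>0$, estimate \eqref{eq:U} gives
\[
g_r(x,y)\leq c_2\beta s^{\beta-\nu}\int_{s/r}^\infty u^{\nu-\beta-1}\Phi(u)\,\d u,
\]
and \eqref{eq:green} follows from (T2).

(Case III) $\nu=\beta$ and $p>1$. After changing $c_2$ we may assume $\Phi\leq1/2$. Put $\varphi(s):=\Phi(e^s)$ and let $J_i$ be as in Lemma~\ref{lem:disc} with $A=1$. By (T3), $\sum_i\varphi(J_i)^{p-1}<+\infty$.

Fix $x$ and put $\rho_i:=re^{-3J_{i+1}}$. For $y\in B_r(x)\setminus\{x\}$ put $\ell(y):=G_r(d(x,y))\geq1$; note that $\mu(\{x\})=0$. By \eqref{eq:U},
\begin{align}
g_r(x,y)-g_{\rho_i}(x,y)&\leq c_2\beta\int_{d(x,y)/r}^{d(x,y)/\rho_i}\Phi(u)\frac{\d u}{u}
\leq C\Bigl(\ell(y)+\int_0^{3J_{i+1}}\varphi(s)\,\d s\Bigr)\notag\\
&\leq C\bigl(\ell(y)+J_i+3J_{i+1}\varphi(J_i)\bigr)=C\bigl(\ell(y)+4J_i\bigr).\label{eq:long}
\end{align}
If $\ell(y)<J_{i+1}$, then $d(x,y)\geq e^{2J_{i+1}}\rho_i$. Apply \eqref{eq:tail} at radius $\rho_i$, and use $L_\mu(\rho_i)\leq L_\mu(r)$. For all $i$ larger than a fixed constant we get
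\begin{equation}\label{eq:short}
\int_{B_r(x)\cap\{\ell<J_{i+1}\}}g_{\rho_i}(x,y)^p\mu(\d y)\leq C\varphi(J_{i+1})^{p-1}L_\mu(r)^p.
\end{equation}
Let $i_0$ be large. Use \eqref{eq:long} and \eqref{eq:short} with index $i_0$ on $\{\ell<J_{i_0+1}\}$, and with index $i$ on $\{J_i\leq\ell<J_{i+1}\}$ for $i>i_0$. On each of these sets the right side of \eqref{eq:long} is at most $CJ_{i_0}\ell(y)$. Summing, and taking the supremum over $x$,
\[
L_\mu(r)^p\leq CJ_{i_0}^{\,p}M_\mu(r)^p+C\Bigl(\sum_{i>i_0}\varphi(J_i)^{p-1}\Bigr)L_\mu(r)^p,
\]
with $C$ independent of $i_0$. Choose $i_0$ so that the last coefficient is at most $1/2$. This proves \eqref{eq:goal}.

The equalities of classes follow from \eqref{eq:main} and \eqref{eq:KM}. If $\Phi_1>0$, then for fixed $r$ and $R$ the kernel $g_r(x,y)$ has a positive lower bound on $\{d(x,y)<R\}$. Hence $N_\mu(r)<+\infty$ implies $h_\mu(R)<+\infty$.
\end{apf}

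\subsection{Proof of Theorem \ref{Th3}}

\begin{apf}{Theorem~\ref{Th3}}
Put $\eta:=p(\nu-\beta+\beta\delta)$. Necessity follows from Lemma~\ref{lem:low}, because $r^{p(\beta-\nu)}h_\mu(r)\leq CN_\mu(r)^p$.

For sufficiency, multiply $\mu$ by a constant so that $h_\mu(s)\leq s^\eta$ for $s\leq2r_1$, with $r_1$ small. If $\eta>\nu$, letting $s\to0$ in \eqref{eq:cover} shows that $\mu=0$. So assume $\eta\leq\nu$. Then $p(\nu-\beta)<\nu$, and Lemma~\ref{lem:app}(2) gives $h_{\mu_\eps}(s)\leq Cs^\eta$ for $s\leq r_1$.

For $\theta\in]0,1[$ we have $g_s\leq g_{\theta s}+C_\theta s^{\beta-\nu}$ by \eqref{eq:U}. Lemma~\ref{lem:loc} therefore yields
\[
N_{\mu_\eps}(s)\leq C_0N_{\mu_\eps}(\theta s)+C_\theta's^{\beta\delta}\qquad(s\leq r_1),
\]
with $C_0$ independent of $\theta$. Fix $\theta$ with $C_0\theta^{\beta\delta}\leq1/2$. Since $\beta\delta\leq\beta-\nu+\nu/p$, the quantity $\sup_{s\leq r_1}s^{-\beta\delta}N_{\mu_\eps}(s)$ is finite by Lemma~\ref{lem:app}(1). Hence it is at most $2C_\theta'$, uniformly in $\eps$. Lemma~\ref{lem:app}(4) now gives $N_\mu(s)=O(s^{\beta\delta})$.
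\end{apf}

\subsection{Proof of Theorem \ref{Th2}}

We first isolate the way in which the exceptional measure is assembled.

\begin{lem}\label{lem:glue}
Let $\nu\geq\beta$, $o\in E$ and $\mu_i\in\Kp$ for $i\geq1$. Put $\Gamma_i(x):=\int_{B_1(x)}G(d(x,y))^p\mu_i(\d y)$. Suppose that positive numbers $A_i,U_i,H_i$ satisfy:
\begin{enumerate}
\item[{\rm(a)}] for each $x$, $\Gamma_i(x)\leq U_i$ for all $i$, and $\Gamma_i(x)\leq A_i$ for all but at most one $i$;
\item[{\rm(b)}] for each $r>0$, $\int g_r(o,y)^p\mu_i(\d y)\geq H_i$ for all large $i$;
\item[{\rm(c)}] $A_i/H_i\to0$ and $\sum_iH_i/U_i=+\infty$.
\end{enumerate}
Then $\Kp\not\subset S_D^{\,p}$.
\end{lem}

\begin{pf}
By (c) there are disjoint finite sets $\Lambda_1,\Lambda_2,\dots$ of indices with $A_i\leq H_i/l$ on $\Lambda_l$ and $D_l:=\sum_{i\in\Lambda_l}H_i/U_i\geq1$. For $i\in\Lambda_l$ put $\alpha_i:=1/(lD_lU_i)$. Then
\[
\alpha_iU_i\leq\frac1l,\qquad\sum_{i\in\Lambda_l}\alpha_iH_i=\frac1l,\qquad\sum_{i\in\Lambda_l}\alpha_iA_i\leq\frac1{l^2}.
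\]
Let $\mu:=\sum_l\sum_{i\in\Lambda_l}\alpha_i\mu_i$. By (b), $N_\mu(r)=+\infty$ for every $r$. By (a),
\[
\sup_x\sum_{l\geq l_0}\sum_{i\in\Lambda_l}\alpha_i\Gamma_i(x)\leq\frac1{l_0}+\sum_{l\geq l_0}\frac1{l^2}\longrightarrow0\qquad(l_0\to\infty).
\]
The finitely many terms with $l<l_0$ belong to $\Kp$. Hence $\mu\in\Kp$.
\end{pf}

We start from the isotropic stable process on a local field \cite{AK,BGPW} and add jumps inside a sequence of finite approximations to Cantor sets. The choice of these sets follows the classical capacity criterion for Cantor sets \cite{C}.

\medskip\noindent{\bf The space.}
Let $E$ be the set of $x\in\{0,1\}^{\Z}$ with $x_l=0$ for all sufficiently negative $l$, and let $o$ be the zero sequence. Put
\[
n(x,y):=\sup\{n\mid x_l=y_l\text{ for all }l\leq n\},\qquad d(x,y):=2^{-n(x,y)/\nu},
\]
and $[x]_k:=\{y\mid n(x,y)\geq k\}$. Let $\m$ be the Haar measure with $\m([x]_k)=2^{-k}$. Then $r^\nu/2\leq\m(B_r(x))\leq r^\nu$ for all $r>0$. Put $a:=\beta/\nu$ and $\lambda_k:=2^{ak}$.

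\medskip\noindent{\bf The data.}
Fix a set $F\subset\N=\{1,2,\dots\}$ with $1\in F$, and put
\[
\sigma(s):=2^{-\#\{l\in F\,\mid\,l\leq s\}},\qquad W(n):=\sum_{l=1}^n2^{(1-a)l}\sigma(l).
\]
Thus $\sigma(s)=1$ for $s<1$, and on the integers $\sigma(n)$ decreases while $2^n\sigma(n)$ increases.

Fix also \emph{blocks} $I_i:=\{j_i+1,\dots,k_i\}$ with $1\leq j_1<k_1\leq j_2<k_2\leq\cdots$, and put $n_i:=k_i-j_i$. We allow the case of no blocks at all. When there are blocks we assume $a\leq1$. Put
\begin{gather*}
F_i:=(j_i+F)\cap I_i,\qquad T_i:=I_i\setminus F_i,\qquad b_i(h):=2^{-\#\{l\in T_i\,\mid\,l>h\}},\\
Z_i:=\{x\mid x_l=0\text{ for all }l\in T_i\},\qquad Q_i:=Z_i\cap[o]_{j_i}.
\end{gather*}
Define $\pi_i$ by
\begin{equation}\label{eq:pi}
\pi_i\lambda_{k_i}\sum_{h\in I_i}\lambda_h^{-1}b_i(h)=\frac18.
\end{equation}
The term $h=k_i$ shows that $\pi_i\leq1/8$.

\medskip\noindent{\bf The process.}
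Take independent Poisson clocks indexed by $k\in\Z$, with rates $\lambda_k$. When clock $k$ rings, all coordinates $l>k$ are \emph{refreshed}, that is, replaced by new independent fair bits. When clock $k_i$ rings while the state is in $Z_i$, an independent coin is tossed, and with probability $\pi_i$ the coordinates in $F_i$ are refreshed as well. We call this an \emph{$i$-switch}.

Let $n$ be one of the $k_i$, or any integer if there are no blocks. The coordinates $l\leq n$ are affected only by the clocks $k\leq n$, whose total rate is finite. They form a Markov chain with the bounded generator
\[
\sum_{k<n}\lambda_k(\Pi_k-I)+\sum_{k_i\leq n}\pi_i\lambda_{k_i}\1_{Z_i}(\Sigma_i-I)\Pi_{k_i}.
\]
Here $\Pi_k$ averages over the coordinates $l>k$, and $\Sigma_i$ over those in $F_i$. The operators $\1_{Z_i},\Sigma_i,\Pi_{k_i}$ are commuting orthogonal projections of $L^2(E;\m)$, so the generator is self-adjoint. It also preserves the continuous functions vanishing at infinity. Letting $n\to\infty$, we obtain a conservative $\m$-symmetric Feller process ${\bf X}$ on $E$. The locally constant functions of compact support form a core, so its Dirichlet form is regular.

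Let $\kappa_t$ be the least index of a clock that rings in $]0,t]$. Let $K=K(t)$ be the integer with $\lambda_Kt\leq1<\lambda_{K+1}t$, so that $2^K\asymp t^{-\nu/\beta}$. From $\PP(\kappa_t\geq k)=\exp(-\lambda_kt/(2^a-1))$ we get
\begin{equation}\label{eq:kappa}
\PP(\kappa_t=k)\asymp\lambda_kt\quad(k\leq K),\qquad\EE[2^{\kappa_t\lor K}]\leq C2^K.
\end{equation}

We need one more estimate on the clocks. Let $j_i\leq k<k_i$ and $\lambda_kt\leq1$, and let $\mathcal A$ be an event of positive probability determined by the clocks of index at most $k$. Then
\begin{equation}\label{eq:quarter}
\pi_i\lambda_{k_i}\,\EE\Bigl[\int_0^tb_i(\kappa_s)\,\d s\Bigm|\mathcal A\Bigr]\leq\frac14.
\end{equation}
Indeed, $b_i$ is increasing and equals $1$ from $k_i$ on, so
\[
b_i(\kappa_s)\leq b_i(k+1)+\sum_{h=k+2}^{k_i}b_i(h)\1_{\{\text{clock $h-1$ does not ring in }]0,s]\}}.
\]
The clocks on the right are independent of $\mathcal A$. The conditional expectation is therefore at most $\sum_{h=k+1}^{k_i}\lambda_{h-1}^{-1}b_i(h)$. Now use $\lambda_h\leq2\lambda_{h-1}$ and \eqref{eq:pi}.

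\begin{lem}\label{lem:hk}
The process ${\bf X}$ has a transition density as in Section~\ref{sec:pre}. For all $t>0$ and $x,y\in E$,
\[
\frac{c}{t^{\nu/\beta}}\Bigl(1+\frac{d(x,y)}{t^{1/\beta}}\Bigr)^{-\nu-\beta}\leq p_t(x,y)\leq\frac{C}{t^{\nu/\beta}}\,\sigma\bigl(K(t)-n(x,y)\bigr).
\]
\end{lem}

\begin{pf}
Start at $x$ and condition on $\kappa_t=k$. Every coordinate $l>k$ has been refreshed by time $t$. A coordinate $l\leq k$ has been refreshed exactly when, for some $i$, we have $k\in I_i$ and $l\in F_i$ and an $i$-switch has occurred.

No refreshing time depends on the bits placed in $\bigcup_iF_i$. The coordinates outside this set are refreshed at times given by the clocks alone. The $i$-switches depend only on the clocks, the coins and the bits placed in $T_i$. Consequently the conditional density of $X_t$ is $f_k=2^k\1_{[x]_k}$ if $k$ lies in no block, and
\[
f_k(y)=2^k\bigl\{(1-q)\1_{[x]_k}(y)+q\,\sigma(k-j_i)\1_D(y)\bigr\}\qquad\text{if }k\in I_i.
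\]
Here $D:=\{y\mid y_l=x_l\text{ for all }l\leq k,\ l\notin F_i\}$, and for $y\in D$
\[
q:=\PP_x\bigl(\text{an $i$-switch occurs in }]0,t]\bigm|\kappa_t=k,\ X_t|_{T_i}=y|_{T_i}\bigr).
\]
Put $p_t(x,y):=\sum_k\PP(\kappa_t=k)f_k(y)$. Each term is measurable in $t$ and locally constant in $(x,y)$. For fixed $t$ the series converges uniformly by \eqref{eq:kappa}. So $p_t$ is bounded and continuous, and symmetry and the Chapman--Kolmogorov equation hold everywhere.

\emph{Upper bound.} Write $n:=n(x,y)$. We have $f_k(y)\leq2^k\sigma(k-n)$. This is clear for $k\leq n$. If $k>n$ and $f_k(y)\neq0$, then $k\in I_i$ and $n+1\in F_i$ for some $i$, so $n\geq j_i$ and $\sigma(k-j_i)\leq\sigma(k-n)$. By the monotonicity properties of $\sigma$,
\[
2^k\sigma(k-n)\leq2^{k\lor K}\sigma(K-n).
\]
The upper bound now follows from \eqref{eq:kappa}.

\emph{Lower bound.} We claim that $q\leq1/2$ whenever $k\in I_i$ and $\lambda_kt\leq1$. If $k=k_i$, the conditional mean number of rings of clock $k_i$ is at most $1+\lambda_kt$, so $q\leq2\pi_i\leq1/4$.

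Let $k<k_i$. Clock $k_i$ is independent of the conditioning and of the path of the coordinates in $T_i$. Bounding $q$ by the mean number of $i$-switches gives
\[
q\leq\pi_i\lambda_{k_i}\int_0^t\PP_x\bigl(X_s\in Z_i\bigm|\kappa_t=k,\ X_t|_{T_i}=y|_{T_i}\bigr)\,\d s.
\]
Let $\kappa_s'$ be the least index of a clock that rings in $]s,t]$. A coordinate $l\in T_i$ with $l>\kappa_s\lor\kappa_s'$ is refreshed both before and after time $s$. Given the clocks, the values of these coordinates at time $s$ are therefore independent fair bits, independent of $X_t|_{T_i}$. Moreover, given $\kappa_t=k$, the vector $X_t|_{T_i}$ is independent of the clocks. Hence
\[
q\leq\pi_i\lambda_{k_i}\,\EE\Bigl[\int_0^t\bigl(b_i(\kappa_s)+b_i(\kappa_s')\bigr)\,\d s\Bigm|\kappa_t=k\Bigr]\leq\frac12,
\]
by \eqref{eq:quarter} and time reversal of the clocks. This proves the claim.

Now keep only the term $k=K\land n$. By \eqref{eq:kappa},
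\[
p_t(x,y)\geq c\,2^k\lambda_kt\geq c\,2^K2^{-(1+a)((K-n)\lor0)}.
\]
Since $d(x,y)/t^{1/\beta}\asymp2^{(K-n)/\nu}$ and $(1+a)\nu=\nu+\beta$, this is the lower bound.
\end{pf}

The switches are thus too rare to destroy the lower estimate. The next lemma shows that they still make the Green kernel large on all of $Q_i$.

\begin{lem}\label{lem:big}
There is $c>0$ such that, for every $i$ and $\m$-a.e.\ $y\in Q_i$,
\[
\int_0^{2/\lambda_{j_i}}p_s(o,y)\,\d s\geq c\,2^{(1-a)j_i}W(n_i).
\]
\end{lem}

\begin{pf}
Put $t:=1/\lambda_{j_i}$. Let $\xi$ be the number of $i$-switches in $]0,t]$ made from a state in $Q_i$, and let $\tau$ be the time of the first one. Given the clocks, the probability of $X_s\in Z_i$ is at most $b_i(\kappa_s)$. So \eqref{eq:quarter} with $k=j_i$ gives
\[
\EE_x[\xi]=\pi_i\lambda_{k_i}\int_0^t\PP_x(X_s\in Q_i)\,\d s\leq\frac14\qquad\text{for all }x.
\]
For $h\in I_i$ we have $\PP_o(X_s\in Q_i\mid\kappa_s=h)=b_i(h)$. Also $\int_0^t\PP(\kappa_s=h)\,\d s\geq c/\lambda_h$ by \eqref{eq:kappa}. Hence $\EE_o[\xi]\geq c$ by \eqref{eq:pi}. The strong Markov property at $\tau$ gives $\EE_o[\xi]\leq\frac54\PP_o(\xi\geq1)$, so $\PP_o(\xi\geq1)\geq c$.

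Given $\xi\geq1$, the point $X_\tau$ is uniformly distributed on $Q_i$. Thus for a.e.\ $y$,
\[
\int_0^{2t}p_s(o,y)\,\d s\geq\frac{c}{\m(Q_i)}\int_0^t\int_{Q_i}p_s(z,y)\,\m(\d z)\,\d s.
\]
Let $y\in Q_i$ and $h\in I_i$. For $s\in]1/\lambda_{h+1},1/\lambda_h]$ and $z\in[y]_h$, Lemma~\ref{lem:hk} gives $p_s(z,y)\geq c2^h$. Also $\m([y]_h\cap Q_i)=\sigma(h-j_i)\m(Q_i)$. So the right side is at least $c\sum_{h\in I_i}2^{(1-a)h}\sigma(h-j_i)$, which is the asserted bound.
\end{pf}

\begin{apf}{Theorem~\ref{Th2}}
(Case I) The range of (T1). Here $\inf\Phi>0$. Use the process with no blocks and $F=\N$. By Lemma~\ref{lem:hk}, it satisfies the heat kernel condition for $d$ with the profile $(1+u)^{-\nu}$. Properties (1) and (2) hold for every metric $d'\geq d$ inducing the same topology, and $S_D^{\,p}$ does not depend on the metric. It remains to choose $d'$.

If $p(\nu-\beta)\geq\nu$, then $S_D^{\,p}=\{0\}$ by Lemma~\ref{lem:low}. Take $d':=d+d^{\,\theta}$ with $0<\theta p(\nu-\beta)<\nu$. Then $\m\in\Kp$ for the metric $d'$.

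If $\nu<\beta$, choose disjoint sets $[x^{(n)}]_0$, $n\geq1$, and $n$ points in the $n$-th set. These points form a closed discrete set $\{z_1,z_2,\dots\}$. Let $\mu$ be its counting measure. For each $r$ the kernel $g_r$ has a positive lower bound on $\{d\leq1\}$, so $\mu\notin S_D^{\,p}$. Take a continuous $f:E\to\R$ with $f(z_l)=3l$, and put $d'(x,y):=d(x,y)+|f(x)-f(y)|$. Closed $d'$-balls of radius $1$ have $\mu$-measure at most $1$, so $\mu\in\Kp$ for $d'$.

\medskip
In the remaining cases $a\leq1$ and $p(1-a)<1$, and we keep the metric $d$. We may assume $\Phi(u)\to0$. Otherwise we replace $\Phi$ by a profile equal to $1/\log\log\log u$ for large $u$, which is $O(\Phi)$ and is not admissible.

Since $\Phi$ is not admissible, $u^\nu\Phi(u)$ is unbounded, hence eventually increasing. So the integer part of $-\log_2\Phi(2^{n/\nu})$ has increments in $\{0,1\}$ for large $n$. We can therefore choose $F\ni1$ with
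\[
\sigma(s)\asymp\Phi(2^{s/\nu})\qquad(s\in\R).
\]
Lemma~\ref{lem:hk} then gives (2) for any choice of blocks. We shall choose the blocks so that Lemma~\ref{lem:glue} applies.

Let $\mu_i$ be the uniform distribution on $\{y\in Q_i\mid y_{j_i+1}=1\}$. It has a bounded density, so $\mu_i\in\Kp$. For all $x$,
\begin{equation}\label{eq:mui}
\mu_i([x]_h)\leq2\sigma(h-j_i)\quad(h\in I_i),\qquad\mu_i([x]_h)\leq2\sigma(n_i)2^{k_i-h}\quad(h\geq k_i).
\end{equation}
For $n\geq1$ put $\gamma(n):=G(2^{-n/\nu})^p$. This equals $2^{p(1-a)n}$ if $a<1$, and a constant times $n^p$ if $a=1$. In both cases
\begin{equation}\label{eq:gam}
\sum_{h\geq k}\gamma(h)2^{k-h}\leq C\gamma(k)\qquad(k\geq1).
\end{equation}
On the support of $\mu_i$ we have $n(o,y)=j_i$. So unless $n(o,x)=j_i$, we have $n(x,y)\leq j_i$ there. By this and Lemma~\ref{lem:big}, conditions (a) and (b) of Lemma~\ref{lem:glue} hold with
\[
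A_i:=\gamma(j_i),\qquad H_i:=c\,2^{p(1-a)j_i}W(n_i)^p
\]
and any $U_i\geq\sup_x\Gamma_i(x)$. It remains to arrange (c). We take $j_1:=1$ and $j_{i+1}:=k_i$.

(Case II) $0<p(\nu-\beta)<\nu$. The failure of (T2) means that $W(n)\to\infty$. Take $n_i:=\lceil\log_2(i+1)\rceil$. By \eqref{eq:mui} and \eqref{eq:gam} we may take $U_i:=C\gamma(k_i)$. Then
\[
A_i/H_i=CW(n_i)^{-p}\to0,\qquad H_i/U_i\geq c\,2^{-p(1-a)n_i}\geq c/i.
\]

(Case III) $\nu=\beta$, $p=1$. Again $W(n)\to\infty$. Choose $n_i$ recursively so that $W(n_i)\geq i\,j_i$. By \eqref{eq:mui},
\[
\Gamma_i(x)=C\sum_{h\geq1}\mu_i([x]_h)\leq C(j_i+W(n_i))\leq CW(n_i)=:U_i.
\]
Then $A_i/H_i\leq C/i$ and $H_i/U_i\geq c$.

(Case IV) $\nu=\beta$, $p>1$. Let $J_i$ be given by Lemma~\ref{lem:disc} with $\varphi=\sigma$ and $A=2$; these are integers. Put $j_i:=J_i$, $k_i:=J_{i+1}$ and $s_i:=\sigma(j_i)$. Then $j_i=s_i^2k_i\leq k_i/4$ and $s_i\to0$. The failure of (T3) gives $\sum_is_i^{p-1}=+\infty$.

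Split the integral defining $\Gamma_i(x)$ at $n(x,y)=2j_i$ and $n(x,y)=k_i$. By \eqref{eq:mui}, \eqref{eq:gam} and $n_i\geq j_i$,
\[
\Gamma_i(x)\leq\gamma(2j_i)+Cs_i\gamma(k_i)\leq Cs_ik_i^{\,p}=:U_i.
\]
Also $W(n_i)\geq n_i\sigma(k_i)\geq\frac34k_is_{i+1}$. If $s_{i+1}<s_i$, then $s_{i+1}\leq s_i/2$, so these indices contribute a finite amount to $\sum_is_i^{p-1}$. For all other indices $s_{i+1}=s_i$, and
\[
A_i/H_i\leq Cs_i^{\,p}\to0,\qquad H_i/U_i\geq cs_i^{p-1}.
\]
So (c) holds along these indices, and we apply Lemma~\ref{lem:glue} to them.
\end{apf}

\section{Examples}\label{sec:ex}

\begin{ex}[Anisotropic stable processes]
{\rm Let ${\bf X}$ be a nondegenerate symmetric $\alpha$-stable L\'evy process on $\R^d$, with $\alpha\in]0,2[$ and $d>\alpha$. Its transition density is $t^{-d/\alpha}p_1(t^{-1/\alpha}(y-x))$, where $p_1$ is continuous and positive and vanishes at infinity (see \cite{BS}). So \HH{} holds with $\nu=d$, $\beta=\alpha$ and $\Phi(u):=\sup_{|x|\geq u}p_1(x)\to0$. The potential kernel $v(y):=\int_0^\infty p_t(0,y)\,\d t$ is homogeneous of degree $\alpha-d$. For these processes the lemmas above decide the question for each process individually.}
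\end{ex}

\begin{prop}
Let $p(d-\alpha)<d$. Then $S_K^{\,p}=K_{d,\alpha}^{\,p}$ if and only if $v$ is bounded on the unit sphere.
\end{prop}

\begin{pf}
If $v$ is bounded on the sphere, then \eqref{eq:green} holds. The proof of Theorem~\ref{Th1} then gives \eqref{eq:main}.

Otherwise $g_1(0,\cdot)\geq v-C$ is unbounded on the sphere. It is also lower semicontinuous. So for each $n$ there is a ball $B^{(n)}\subset\{1/2<|y|<2\}$ on which $g_1(0,\cdot)\geq n$. Put $\rho_i:=16^{-i}$, and let $\mu_i$ be the uniform distribution on $\rho_iB^{(n_i)}$. A point $x$ lies in at most one of the annuli $\{\rho_i/4<|x|<4\rho_i\}$. By scaling, (a) and (b) of Lemma~\ref{lem:glue} hold with $o=0$ and
\[
A_i=(\rho_i/4)^{p(\alpha-d)},\qquad U_i=u(n_i)\rho_i^{p(\alpha-d)},\qquad H_i=n_i^{\,p}\rho_i^{p(\alpha-d)},
\]
where $u(n)<+\infty$ depends only on $B^{(n)}$. Let $n_i\to\infty$ so slowly that $\sum_i1/u(n_i)=+\infty$. Then (c) holds too.
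\end{pf}

Bogdan--Sztonyk \cite[Theorem~1]{BS} show that $v$ is bounded on the sphere if, for some $\gamma>d-2\alpha$, the L\'evy measure of $B_r(x)$ is at most $Cr^\gamma$ for $|x|=1$ and $r<1/2$.

Consider in particular the process with independent identically distributed $\alpha$-stable coordinates. Then $p_1(x)\asymp\prod_l(1+|x_l|)^{-1-\alpha}$, so $\Phi(u)\asymp(1+u)^{-1-\alpha}$. This profile satisfies (T2) when $d<1+2\alpha$. When $d\geq1+2\alpha$ we have $v(e_1)\geq c\int_0^1t^{1-(d-1)/\alpha}\,\d t=+\infty$. Hence, for $0<p(d-\alpha)<d$,
\[
S_K^{\,p}=K_{d,\alpha}^{\,p}\iff d<1+2\alpha.
\]
Theorem~\ref{thm:KM} applies only when $d<1+\alpha$.

\begin{ex}[Fractional Laplacian on hyperbolic space]
{\rm Let $n\geq2$ and $\alpha\in]0,2[$, and let ${\bf X}$ be generated by $-(-\Delta)^{\alpha/2}$ on $\mathbb H^n$. By \cite{DM}, the heat kernel of $\Delta$ at time $s$ is at most $Cs^{-n/2}e^{-d(x,y)^2/4s}$ for all $s>0$, and at least $cs^{-n/2}$ when $d(x,y)^2\leq s\leq2$. Subordination gives
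\[
p_t(x,y)\leq Ct^{-n/\alpha}\bigl(1+d(x,y)/t^{1/\alpha}\bigr)^{-n-\alpha},
\]
with a matching lower bound when $t\leq1$ and $d(x,y)\leq1$. Every upper profile is therefore at least $c(1+u)^{-n-\alpha}$. Since the volume grows exponentially, condition (iii) of Theorem~\ref{thm:KM} fails. Theorem~\ref{Th1} applies, and gives $S_K^{\,p}=K_{n,\alpha}^{\,p}$ and $S_D^{\,p}=D_{n,\alpha}^{\,p}$ for every $p\geq1$.}
\end{ex}

\begin{thebibliography}{99}

\bibitem{AS} M.~Aizenman and B.~Simon, \emph{Brownian motion and Harnack inequality for Schr\"odinger operators}, Comm. Pure Appl. Math. {\bf35} (1982), 209--273.

\bibitem{AK} S.~Albeverio and W.~Karwowski, \emph{A random walk on $p$-adics: the generator and its spectrum}, Stochastic Process. Appl. {\bf53} (1994), 1--22.

\bibitem{BGPW} A.~Bendikov, A.~Grigor'yan, Ch.~Pittet and W.~Woess, \emph{Isotropic Markov semigroups on ultra-metric spaces}, Russian Math. Surveys {\bf69} (2014), 589--680.

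\bibitem{BS} K.~Bogdan and P.~Sztonyk, \emph{Estimates of the potential kernel and Harnack's inequality for the anisotropic fractional Laplacian}, Studia Math. {\bf181} (2007), 101--123.

\bibitem{C} L.~Carleson, \emph{Selected Problems on Exceptional Sets}, Van Nostrand, 1967.

\bibitem{DM} E.~B.~Davies and N.~Mandouvalos, \emph{Heat kernel bounds on hyperbolic space and Kleinian groups}, Proc. London Math. Soc. {\bf57} (1988), 182--208.

\bibitem{GSYZ} J.~Gao, Y.~Song, Z.~Yu and J.~Zhang, \emph{Some open problems on sub-Gaussian upper estimates of heat kernels}, arXiv:2611.36450.

\bibitem{GHL} A.~Grigor'yan, J.~Hu and K.-S.~Lau, \emph{Heat kernels on metric measure spaces and an application to semilinear elliptic equations}, Trans. Amer. Math. Soc. {\bf355} (2003), 2065--2095.

\bibitem{GS} T.~Grzywny and K.~Szczypkowski, \emph{Kato classes for L\'evy processes}, arXiv:1503.05747.

\bibitem{KM} K.~Kuwae and T.~Mori, \emph{$L^p$-Kato class measures for symmetric Markov processes under heat kernel estimates}, arXiv:2008.10934.

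\bibitem{KM2} K.~Kuwae and T.~Mori, \emph{$L^p$-Green-tight measures of $L^p$-Kato class for symmetric Markov processes}, arXiv:2011.00762.

\bibitem{KT} K.~Kuwae and M.~Takahashi, \emph{Kato class measures of symmetric Markov processes under heat kernel estimates}, J. Funct. Anal. {\bf250} (2007), 86--113.

\bibitem{LS} B.~Li and Y.~Sun, \emph{Near-diagonal lower bounds do imply sub-Gaussian upper bounds for heat kernels: where analysis meets probability}, arXiv:2611.39189.

\bibitem{M} T.~Mori, \emph{$L^p$-Kato class measures and their relations with Sobolev embedding theorems for Dirichlet spaces}, J. Funct. Anal. {\bf281} (2021), 109034.

\end{thebibliography}
\end{document}
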